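# The typical height of cyclotomic polynomials of fixed order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $k\ge3$ we determine, up to constant factors, the height of the cyclotomic polynomial $\Phi_n$ for a typical product $n$ of $k$ distinct odd primes. For $n=pqr$ with $p<q<r$ it has order $(\log p)^2\log\log n$. The previous upper bounds for typical $n$ were linear in $p$.

## 1. Introduction

Write $\Phi_n(z)=\sum_\nu a_n(\nu)z^\nu$, and let $A(n)=\max_\nu|a_n(\nu)|$ be its height. It suffices to consider $n=p_1\cdots p_k$ with odd primes $p_1<\dots<p_k$. The number $k$ is the *order*. Let $\mathcal N_k(x)$ be the set of such $n\le x$.

**Previous results.** See [13] for a survey.

* Over all integers, Maier [11, 12] proved that $n^{f(n)}<A(n)<n^{g(n)}$ for almost all $n$, whenever $f\to0$ and $g\to\infty$. Integers of fixed order have density zero, so this says nothing about them.
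* The *maximal* height at fixed order is known. Bateman, Pomerance and Vaughan [1] proved
$$A(n)\le\prod_{j=1}^{k-2}p_j^{\,2^{k-1-j}-1},\tag{1}$$
and Bzdęga [4] showed that this is sharp up to a constant depending on $k$. For $k=3$ the best constant is $2/3$ [5, 6, 16].
* On the *typical* height at fixed order, the best results I know are Bzdęga's for $k=3$ [3]. The mean of $A(pqr)$ over $q,r$ is at most $(p+1)/2$. For $c\le1/2$, the inequality $A(pqr)<cp$ holds with density at least $4c^2/3$ as $p\to\infty$. In particular, Beiter's bound $(p+1)/2$ holds with density at least $1/3$. Luca et al. [10] transferred density statements of this type to $\mathcal N_3(x)$. For $k\ge4$ I know of no bound for typical $n$ that improves (1) by more than a constant.

We determine the typical height in every fixed order. Put
$$\Lambda(n)=\prod_{j=1}^{k-2}(\log p_j)^{2^{k-1-j}}.$$

**Theorem.** For every $k\ge3$ and $\varepsilon>0$ there is $C=C(k,\varepsilon)$ such that, for all large $x$, at least a proportion $1-\varepsilon$ of the $n\in\mathcal N_k(x)$ satisfy
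$$C^{-1}\Lambda(n)\log\log n\ \le\ A(n)\ \le\ C\,\Lambda(n)\log\log n .$$

**Corollary.** Fix $k\ge3$, choose $n\in\mathcal N_k(x)$ uniformly, and let $x\to\infty$.

1. For fixed $H,\eta>0$, we have $H<A(n)<p_1^{\eta}$ with probability tending to $1$. Thus flat polynomials (those of height $1$) have density zero in each order $k\ge3$. Beiter's bound, although false in general, holds with density one.
2. The ratio $\log A(n)/\log\log n$ converges in distribution to $\sum_{j=1}^{k-2}2^{k-1-j}X_j$, where $X_1<\dots<X_{k-1}$ are the order statistics of $k-1$ independent uniform variables on $[0,1]$. For $k=3$ and $0\le t\le2$, the probability that $A(n)\le(\log n)^t$ tends to $t-t^2/4$.

We do not obtain an asymptotic constant, or uniformity in $k$.

**Method.** Zhao and Zhang [15, Lemmas 2.1–2.3] wrote ternary coefficients as partial sums of binary coefficients against a periodic function, with complete sum zero. Kaplan's lemma [7] is closely related. We apply this idea recursively, which turns the height in any order into a discrepancy.

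We estimate that discrepancy through small divisors, in the spirit of Kesten [8], Beck [2] and Skriganov [14]. The main new tool is the cancellation estimate in Lemma 3. For the lower bound we evaluate $\Phi_n$ at points that are small modulo each $p_j$, as in [4], and combine many such points by a Riesz product.

We use standard prime number estimates, the Brun–Titchmarsh inequality, and the inequalities of Koksma and Erdős–Turán–Koksma [9].

## 2. Preliminaries

Implied constants depend only on $k$ unless indicated otherwise. We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance to $\mathbb Z$. In a fraction $\bar u/d$, or in the argument of a $d$-periodic function, a bar denotes inversion modulo $d$. On $\mathbb Z/d$ we put $\hat f(\xi)=\sum_yf(y)e(-y\xi/d)$.

Set
$$\mathcal L=\log x,\qquad n_j=p_1\cdots p_j,\qquad \ell_0=1,\qquad \ell_j=\log p_j,$$
$$(p,q,r)=(p_{k-2},p_{k-1},p_k),\qquad M=n_{k-3},\quad m=Mp,\quad N=mq .$$
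Define $D_0=1$ and $D_{j+1}=D_j^2\ell_j$. Then $\Lambda(n)=D_{k-1}^2$.

### Regular integers

Fix a small $\delta>0$. Call a tuple of primes $p_1<\dots<p_j\le x$, or its product, *regular* if $\ell_i\ge\mathcal L^\delta\ell_{i-1}$ for $1\le i\le j$. Then $n_{i-1}\mathcal L=p_i^{o(1)}$. Every $o(1)$ refers to $x\to\infty$ with $\delta$ fixed, and is uniform over regular tuples.

**Lemma 1.** Proportions of integers refer to $\mathcal N_k(x)$.

(a) The proportion of irregular $n$ is $O(\delta)+o(1)$.

(b) Fix $j$. For each regular $n_{j-1}$, declare at most a proportion $\varepsilon$ of the units modulo $n_{j-1}$ bad. Then the regular $n$ with $p_j$ bad have proportion $O(\varepsilon)$.

(c) For each regular $m$, let $\varrho\ge0$ be a function on the units modulo $m$ with mean at most $\varepsilon^2$. For each $q$, declare at most a proportion $\varrho(q)$ of the units modulo $N$ bad. Then the regular $n$ with $r$ bad have proportion $O(\varepsilon)$.

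*Proof.* Landau's theorem gives $|\mathcal N_k(x)|\asymp x(\log\mathcal L)^{k-1}/\mathcal L$. Given $N$, there are $O(x/(N\mathcal L))$ choices of $r$. If $n\ge\sqrt x$ is irregular, one of $p_1,\dots,p_{k-1}$ is confined to a range in which the sum of reciprocals of primes is at most $\delta\log\mathcal L+O(1)$. This proves (a).

In (b), Brun–Titchmarsh bounds the sum of $1/p_j$ over bad $p_j\in[n_{j-1}^2,x]$ by $O(\varepsilon\log\mathcal L)$. When $j=k$, it bounds the number of bad $r\le x/N$ by $O(\varepsilon x/(N\mathcal L))$. Summing over the other primes proves (b).

For (c), Markov's inequality gives $\varrho(q)\le\varepsilon$ outside a proportion $\varepsilon$ of classes. Apply (b) twice. ∎

From now on all tuples are regular.

### Values on the unit circle

For real $y$ and integer $b$, put
$$F_j(y)=|\Phi_{n_j}(e(y/n_j))|,\qquad 
W_j(b)=\frac{n_j}{|\Phi_{n_j}'(e(b/n_j))|}\quad\text{if }(b,n_j)=1,$$
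and $W_j(b)=0$ otherwise. Let $I_j$ and $\Delta_j$ be the means of $F_j$ and $W_j$ over a period. Note that $I_j\ge1$ and $W_0=1$. The identity $\Phi_{n_j}(z)=\Phi_{n_{j-1}}(z^{p_j})/\Phi_{n_{j-1}}(z)$ gives
$$F_j(y)=\frac{F_{j-1}(y)}{F_{j-1}(y/p_j)},\qquad W_j(b)=W_{j-1}(b)\,F_{j-1}(b/p_j).\tag{2}$$

By (1), $\Phi_{n_j}$ and its first two derivatives are at most $(2n_j)^{O(1)}$ on the unit circle. The Möbius product for $\Phi_{n_j}$ gives the same bound for $W_j^{\pm1}$ on units. Taylor's formula and the partial fraction expansion of $1/\Phi_{n_j}$ therefore give, for some $C_0=C_0(k)$,
$$F_j(b+u)\asymp\frac{|u|}{W_j(b)}\qquad\text{if }(b,n_j)=1,\ |u|\le(2n_j)^{-C_0},\tag{3}$$
$$F_j(y)\ge(2n_j)^{-C_0}\|y\|.\tag{4}$$

As $b$ runs through a class modulo $n_{j-1}$, the number $b/p_j$ runs through a grid of spacing $n_{j-1}/p_j$. By (2), the mean of $W_j$ on that class is $(1+o(1))W_{j-1}(b)I_{j-1}$. Hence
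$$\Delta_j\sim\Delta_{j-1}I_{j-1}.\tag{5}$$
Iterating this averaging down to level $i$, where $W_i\le p_i^{o(1)}$ and $\Delta_i\gg1$, also shows:
$$\text{for }1\le i\le j,\text{ each class modulo }p_i\text{ carries a proportion }o(1)\text{ of }\textstyle\sum_bW_j(b).\tag{6}$$

## 3. Partial sums

Write $1/\Phi_d(z)=\sum_{y\ge0}c_d(y)z^y$. The sequence $c_d$ has period $d$, and we regard it as a function on $\mathbb Z/d$. Evaluating $(1-z^d)/\Phi_d(z)$ at roots of unity gives $|\hat c_{n_j}|=W_j$. In particular, $\hat c_d$ is supported on units.

For a unit $u$ modulo $d$ and $0\le J<d$, put
$$E^{d,u}_J(y)=\sum_{l\le J}a_d(l)\,c_d(y-lu).$$
With $d=n_{j-1}$, comparison of coefficients gives
$$a_{n_j}(y)=E^{d,p_j}_{\lfloor y/p_j\rfloor}(y)\qquad(0\le y<n_j).\tag{7}$$
For $j=3$ this is the partial sum formula of [15].

We need it in a form that can be iterated. Let $\psi(y)$ be the fractional part $\{y/n_j\}$ minus its mean over $\mathbb Z/n_j$. For $0\le lp_j\le J<n_j$ and $0\le y<n_j$,
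$$1_{[lp_j,J]}(y)=\psi(y-J-1)-\psi(y-lp_j)+\frac{J+1-lp_j}{n_j}.$$
Put $J'=\lfloor J/p_j\rfloor$. Multiplying by $a_d(l)c_d(y-lp_j)$ and summing over $l\le J'$ gives
$$a_{n_j}(y)1_{[0,J]}(y)=E^{d,p_j}_{J'}(y)\,\psi(y-J-1)-\sum_{l\le J'}a_d(l)\,(c_d\psi)(y-lp_j)+\Pi_J(y),\tag{8}$$
where $\Pi_J$ has period $d$. Thus $\hat\Pi_J$ vanishes on the units modulo $n_j$.

## 4. Atoms and cancellation

All moduli in this section are at most $x^2$. A quantity is *negligible* if it is $O_A(x^{-A})$ for every $A$.

Let $K\ge2$. Call $P,B\subset\mathbb Z/d$ *$K$-dual* if there are maps $\alpha:P\to[-K,K]^\rho$ and $\beta:B\to[-K,K]^\rho$, with $\rho=O(1)$, such that
$$y\xi/d\equiv\alpha(y)\cdot\beta(\xi)\pmod1\qquad(y\in P,\ \xi\in B).$$

**Lemma 2.** If $P,B$ are $K$-dual, then $|P||B|\le K^{O(1)}d$.

*Proof.* Choose $B'\subset B$ with $|B'|\ge K^{-O(1)}|B|$ and $\beta(B')$ inside a cube of side $1/(10\rho K)$. For each $y\in P$, the phases $y\xi/d$ with $\xi\in B'$ lie within $1/10$ of each other modulo $1$. Hence $|\sum_{\xi\in B'}e(y\xi/d)|\ge|B'|/2$. Parseval's identity gives $|P||B'|^2/4\le d|B'|$. ∎

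An *atom* is a family of functions on $\mathbb Z/d$, bounded by $x^{O(1)}$, for which there is a single $\mathcal L^{O(1)}$-dual pair $P,B$ such that:

* every member has Fourier transform supported on $B$;
* every member is negligible outside some translate of $P$.

A *decomposition* of a family $(f_\iota)$ is an expression $f_\iota=\sum_\nu f_{\iota,\nu}$ as a sum of $\mathcal L^{O(1)}$ atoms $(f_{\iota,\nu})_\iota$. Its *envelope* is $\sum_\nu\sup_\iota|\hat f_{\iota,\nu}|$. Its *mass* is the mean of the envelope over $\mathbb Z/d$.

**Operations.** Atoms are preserved by any bounded number of the following operations.

* Translation, by an amount that may depend on the member, and dilation by a fixed unit.
* Lifting from $\mathbb Z/d$ to $\mathbb Z/dd'$. Take the preimage of $P$, and $d'B$.
* Pushing forward from $\mathbb Z/d$ to $\mathbb Z/dd'$ by $y\mapsto d'y$. Take $d'P$, and the preimage of $B$.
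* Convolution. Take $P+P'$ and $B\cap B'$.
* Pointwise multiplication. Take $(P-P)\cap(P'-P')$ and $B+B'$.

In the last two cases, fix a representation of each element as a sum or difference, and concatenate the corresponding coordinate vectors. The envelope of a convolution is at most the product of the envelopes. The envelope of a product is at most $1/d$ times their convolution.

**Examples.** The difference $\delta_0-\delta_b$ of two point masses is an atom, with $P=\{0,b\}$ and $B=\mathbb Z/d$. Take $\alpha(0)=0$, $\alpha(b)=1$ and $\beta(\xi)=\{b\xi/d\}$.

Next consider the function with Fourier transform $1/(1-e(-b\xi/d))$, interpreted as $0$ where the denominator vanishes. Fix an even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-\frac18,\frac18]$, supported in $[-\frac14,\frac14]$, and satisfying $|\chi^{(i)}|\le C_1^{i+1}(i!)^2$. Such Gevrey cutoffs are standard. For $|\theta|\le\frac12$ put
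$$\phi_1(\theta)=1-\chi(\theta),\qquad \phi_L(\theta)=\chi(L\theta/2)-\chi(L\theta)\quad(L=2,4,8,\dots,\ L\le d),$$
and extend periodically. These functions are nonnegative and sum to $1$ when $\|\theta\|\ge1/d$.

Repeated integration by parts bounds the $y$-th Fourier coefficient of $\phi_L(\theta)/(1-e(-\theta))$ by $O(\exp(-c\sqrt{|y|/L}))$, for some $c>0$. So inserting the factor $\phi_L(b\xi/d)$ in our Fourier transform produces an atom, with
$$P=\{by:|y|\le L\mathcal L^3\},\qquad B=\{\xi:\|b\xi/d\|\le1/L\}.$$
The coordinates are $y/L$ and $L$ times the signed distance from $b\xi/d$ to $\mathbb Z$. The envelope of the resulting decomposition is exactly the modulus of the original Fourier transform.

Taking $b=1$ decomposes $\psi$, with envelope $O(\|\xi/d\|^{-1})$ for $\xi\ne0$ and envelope $0$ at $\xi=0$. For squarefree $d>1$ we have
$$\hat c_d(\xi)=\prod_{b\mid d,\ b<d}(1-e(-b\xi/d))^{-\mu(d/b)},$$
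both sides being zero at nonunits under our convention. Convolving the examples therefore gives **a decomposition of $c_{n_j}$ with envelope $W_j$**.

**Lemma 3.** Let $d\ge8$ be squarefree with at most $k$ prime factors. Take two atoms on $\mathbb Z/d$ with masses $\mu_1,\mu_2$, the first having Fourier support in the units. Let $K$ be any sufficiently large fixed power of $\mathcal L$, and let $t$ be a uniform random unit.

There is a random variable $Z\ge0$ with $\mathbb EZ\ll\mu_1\mu_2\log K$ such that, with probability $1-O(1/K)$,
$$\Big|\sum_{y\in\mathcal I}g_1(ty)g_2(y)\Big|\le Z+\text{negligible}$$
for all members $g_1,g_2$ of the two atoms and all intervals $\mathcal I$ of length at most $d$.

*Proof.* Put $f(y)=g_1(ty)g_2(y)$. Call $y$ *significant* if $ty$ and $y$ lie in the translates attached to $g_1$ and $g_2$. Elsewhere $f$ is negligible, and we suppress negligible errors below.

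Let $(P_i,B_i)$ be the dual pairs, with $B_1$ consisting of units. Replace $P_i$ by $P_i-P_i$, which is still $K$-dual to $B_i$. Differences of significant points then lie in
$$P(t)=\{y\in P_2:ty\in P_1\}.$$

A *scale* is a power of two $1\le Y\le d/8$. Put $S_Y=\{y:Y\le|y|<2Y\}$, and call $Y$ *active* if
$$\Pr\big(P(t)\cap S_Y\ne\varnothing\big)\ge K^{-2}.$$
With probability $1-O(1/K)$, the set $P(t)$ misses $S_Y$ for every inactive $Y$. Let $s=\lceil C_2\log K\rceil$ with $C_2$ large. Let $Y^*$ be the $s$-th smallest active scale, or the largest scale if fewer than $s$ are active.

*Step 1. If at least $s$ scales are active, then with probability $1-O(1/K)$ every $f$ satisfies $\hat f(h)=0$ for $|h|\le d/Y^*$.*

For active $Y$,
$$K^{-2}\le\mathbb E|P(t)\cap S_Y|\le\sum_{b\mid d}\frac{|P_1\cap b\mathbb Z|\,|P_2\cap b\mathbb Z\cap S_Y|}{\varphi(d/b)}.$$
So one summand is $\gg K^{-2}$. By pigeonholing, there are active scales $Y_0<\dots<Y_\sigma\le Y^*/16$ which all use the same $b$, with $\sigma\gg s$ and consecutive ratios at least $16$.

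Choose $y_i\in P_2\cap b\mathbb Z\cap S_{Y_i}$ for $1\le i\le\sigma$, and put
$$P'=(P_2\cap b\mathbb Z\cap S_{Y_0})+\{0,y_1\}+\dots+\{0,y_\sigma\}.$$
All these sums are distinct and smaller than $Y^*$ in absolute value. With $d'=d/b$, we obtain
$$|P_1\cap b\mathbb Z|\,|P'|\gg2^\sigma K^{-2}d'.$$

The set $P'$ is $O(\sigma K)$-dual to $B'=B_2+\{h:|h|\le d/Y^*\}$. To see this, add the coordinate vectors of the summands, and append the coordinates $y/Y^*$ and $hY^*/d$.

Now divide $P_1\cap b\mathbb Z$ and $P'$ by $b$, and reduce $B_1$ and $B'$ modulo $d'$. This gives two dual pairs in $\mathbb Z/d'$. By Lemma 2,
$$|B_1\bmod d'|\;|B'\bmod d'|\le(\sigma K)^{O(1)}2^{-\sigma}d'.$$
If $\hat f(h)\ne0$ with $|h|\le d/Y^*$, then $-tB_1$ meets $B'$, and so it does modulo $d'$. Since $B_1$ consists of units, this has probability at most $(\sigma K)^{O(1)}2^{-\sigma}$. That is at most $1/K$ when $C_2$ is large.

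*Step 2. Only $O(\log K)$ scales contribute.* Define
$$Z(Y)=\frac1d\sum_{h\bmod d}\sup_{g_1,g_2}|\hat f(h)|\,\frac{Y}{1+Y^2\|h/d\|^2}.$$
We have $\hat f(h)=d^{-1}\sum_\xi\hat g_1(\xi)\hat g_2(h-t\xi)$, and $t\xi$ is a uniform unit whenever $\xi$ is a unit. Hence $\mathbb EZ(Y)\ll\mu_1\mu_2$.

Let $v$ be continuous and piecewise linear, with $O(1)$ pieces, slopes $O(1/Y)$, and support of length $O(Y)$. Two summations by parts bound its Fourier transform by $O(Y/(1+Y^2\|\theta\|^2))$. Therefore
$$\Big|\sum_yf(y)v(y)\Big|\ll Z(Y).\tag{9}$$

Let $\tau$ be the trapezoid equal to $1$ on $[-1,1]$ and supported on $[-2,2]$. Put
$$\Omega(Y)=\max_{y_0}\Big|\sum_{y\ge0}f(y_0+y)\,\tau(y/Y)\Big|.$$
By (9),
$$\Omega(1)\ll Z(1),\qquad\Omega(2Y)\le\Omega(Y)+O(Z(Y)).\tag{10}$$
If $Y<Y'$ and all scales from $Y$ to $2Y'$ are inactive, then
$$\Omega(Y')\le\max\big(\Omega(Y),\,O(Z(Y'))\big).\tag{11}$$
Indeed, the significant points in $(y_0-2Y',y_0+2Y')$ are then within distance $Y$ of each other. If none lies below $y_0$, the sum may be extended over all $y\in\mathbb Z$, and (9) applies. Otherwise they all lie below $y_0+Y$, so replacing $Y'$ by $Y$ does not change the sum.

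Let $\mathcal Y$ consist of the scales up to $Y^*$ that are within a factor $4$ of $1$, of $Y^*$, or of an active scale below $Y^*$. This set does not depend on $t$, and it has $O(s)$ elements. Either (10) or (11) applies to each pair of consecutive elements. Hence
$$\Omega(Y^*)\ll\sum_{Y\in\mathcal Y}Z(Y).$$

Finally, remove the two jumps of $1_{\mathcal I}$ using one-sided trapezoids of scale $Y^*$. This costs at most $2\Omega(Y^*)$. The remainder has Fourier transform $O(\min(d,\,1/(Y^*\|\theta\|^2)))$. Either $Y^*\asymp d$, or Step 1 removes the frequencies with $\|\theta\|\le1/Y^*$. In both cases the remainder contributes $O(Z(Y^*))$. Take $Z$ to be a constant multiple of $\sum_{Y\in\mathcal Y}Z(Y)$. ∎

## 5. The upper bound

### Truncated polynomials

For each $j\le k-2$ we construct a decomposed family whose Fourier transforms agree on units with those of $a_{n_j}1_{[0,J]}$, for $0\le J<n_j$. Let $G_j$ be its envelope on units, and $0$ elsewhere. Let $\overline G_j$ be the mean of $G_j$. We start with $G_0=1$.

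Suppose the family is constructed for $d=n_{j-1}$. Since $\hat c_d$ is supported on units, convolution gives a decomposition of $(E^{d,u}_J)_J$ with envelope at most
$$W_{j-1}(b)\,G_{j-1}(ub).\tag{12}$$
Now use (8). We may drop $\Pi_J$. In the second term we may replace $a_d1_{[0,J']}$ by the constructed family. Neither change affects Fourier transforms on units. The operations of Section 4 give the family at level $j$, with
$$G_j(\xi)\ll\frac1d\sum_{b\bmod d}W_{j-1}(b)\,\frac{G_{j-1}(p_jb)+G_{j-1}(\xi)}{\|(\xi-p_jb)/n_j\|}\qquad\text{for units }\xi .$$

Write $\xi=p_jb+h$, and use periodicity in the range $|h|>d$. This gives $\overline G_j\ll\ell_j\,\Gamma(p_j)$, where
$$\Gamma(u)=\frac1d\sum_{b\bmod d}W_{j-1}(b)\Big(G_{j-1}(ub)+\overline G_{j-1}+\frac1{\ell_{j-1}}\sum_{0<|h|\le d}\frac{G_{j-1}(ub+h)}{|h|}\Big).$$
The mean of $\Gamma$ over units is $O(\Delta_{j-1}\overline G_{j-1})$. By Markov's inequality and Lemma 1(b), outside a proportion $O(\varepsilon)$ of integers we have
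$$\overline G_j\ll_\varepsilon\ell_j\,\Delta_{j-1}\overline G_{j-1}\qquad(1\le j\le k-2).$$

Every real $y$ is within $k+1$ of a unit $\xi$, and partial summation gives $F_j(y)\ll G_j(\xi)$. So $I_j\ll\overline G_j$. Using (5), induction gives $\Delta_j\ll_\varepsilon D_j$ and $\overline G_j\ll_\varepsilon D_j\ell_j$. In particular,
$$1\ll\mathcal M:=\Delta_{k-2}\overline G_{k-2}\ll_\varepsilon D_{k-1}.\tag{13}$$

### The last two primes

For units $u,v$ modulo $m$ and $\omega\in\mathbb R/\mathbb Z$, define
$$\mathcal D(u,v,\omega)=\sup_{J,i,\mathcal I}\Big|\sum_{l}\sum_{s\bmod m}a_m(l)c_m(s)\,E^{m,u}_J\big(i-\bar v(l+su)\big)\,1_{\mathcal I}\Big(l\omega+\frac{s\bar v}m\Big)\Big|,$$
where $\mathcal I$ ranges over arcs of $\mathbb R/\mathbb Z$. We claim that
$$A(n)\le2\,\mathcal D\big(q,r,\bar r/N\big)+2\,\mathcal D\big(r,q,-\overline{mr}/q\big).\tag{14}$$

By (7), $a_n(\nu)=\sum_{y\le J}a_N(y)c_N(\nu-yr)$ with $J=\lfloor\nu/r\rfloor$. Insert (8) with $n_j=N$. The complete sum of $\Pi_J(y)c_N(\nu-yr)$ is zero, because $\hat c_N$ is supported on units. Also, $1/\Phi_N(z)=\Phi_m(z)/\Phi_m(z^q)$ gives
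$$c_N(l+sq)=a_m(l)c_m(s)\qquad(0\le l<q).\tag{15}$$

In the first term of (8), substitute $\nu-yr\equiv l+sq\pmod N$. Then
$$y\equiv\bar r(\nu-l-sq)\pmod N,\qquad \frac yN\equiv\text{const}-\Big(\frac{l\bar r}N+\frac{s\bar r}m\Big)\pmod1.$$
The fractional part is an average of indicators of arcs. So this term is at most $2\mathcal D(q,r,\bar r/N)$.

In the second term, call the inner variable $l'$. Put $y'=y-l'q$ and $\nu-y'r\equiv l+s'q\pmod N$. Summing over $l'$ with (15) gives, up to sign,
$$\sum_{l,s'}a_m(l)\,E^{m,r}_{J'}(s')\,c_m(y')\,\psi(y').$$
Use $s=y'\bmod m$ as the variable in place of $s'$. Then
$$s'\equiv\bar q(\nu-l-sr)\pmod m,\qquad\frac{y'}N\equiv\frac{s\bar q}m+\frac{(\nu-l)\overline{mr}}q\pmod1.$$
This proves (14).

For fixed $u,v$, the value of $\mathcal D$ depends only on the cyclic order of the points $l\omega+s\bar v/m$ with $0\le l<m$. That order changes at no more than $m^3$ values of $\omega$. Consequently:

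$(*)$ *The measure of $\{\omega:\mathcal D(u,v,\omega)>H\}$ differs by $O(m^3/Q)$ from its proportion on any grid of spacing $1/Q$, even with one grid point removed.*

Call a unit $u$ *attained* if $mQ$ is regular for some prime $Q>p$ with $Q\equiv u\pmod m$. Both $q$ and $r$ are attained. For attained $u$, fix such a $Q$, and let $t$ be a uniform unit modulo $mQ$. By (15),
$$\mathcal D\Big(u,t,\frac{\bar t}{mQ}\Big)=\sup_{J,i,\mathcal I}\Big|\sum_{y\in\mathcal I}c_{mQ}(ty)\,E^{m,u}_J(i-y)\Big|,$$
where $\mathcal I$ now ranges over intervals modulo $mQ$.

The first factor has a decomposition of mass $O(\mathcal M)$, by (5). By (12), the second has one of mass at most
$$\mathcal M(u)=\frac1m\sum_bW_{k-2}(b)\,G_{k-2}(ub),$$
and the mean of $\mathcal M(u)$ over units is $O(\mathcal M)$.

Apply Lemma 3 to every pair of atoms, with $K$ so large that the total exceptional probability is $o(1)$. Outside that event, the supremum is at most $1$ plus a random variable of mean $O(\mathcal M\,\mathcal M(u)\log\mathcal L)$.

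Fix a large $\lambda$. Call $(u,v,\omega)$ *bad* if $u$ is attained and $\mathcal D(u,v,\omega)>\lambda^2\mathcal M^2\log\mathcal L$. Two applications of Markov's inequality, together with $(*)$, show that a uniform triple is bad with probability $O(1/\lambda)+o(1)$.

For fixed $q$ and fixed $r\bmod m$, each third argument in (14) runs through a grid of spacing $1/q$ with one point removed. By $(*)$, the proportion of $r\bmod N$ for which either triple in (14) is bad is at most
$$\Pr_{v,\omega}\big((q,v,\omega)\text{ bad}\big)+\Pr_{v,\omega}\big((v,q,\omega)\text{ bad}\big)+o(1).$$
This is a function of $q\bmod m$ with mean $O(1/\lambda)+o(1)$. Choose $\lambda$ large in terms of $\varepsilon$. Lemma 1(c), (13) and (14) give
$$A(n)\ll_\varepsilon\Lambda(n)\log\mathcal L\tag{16}$$
for all regular $n$ outside a proportion $O(\varepsilon)$.

## 6. The lower bound

### The small primes

Let $\mathcal B_j$ be the set of real $y$ that lie in $[1,p_i^{1/3}]+p_i\mathbb Z$ for every $1\le i\le j$. For integers $z$ put
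$$U_j(z)=\frac1{n_j}F_j(z+\tfrac12)\,W_j(\bar rz).$$
Let $I_j^\flat$ be the mean of $F_j1_{\mathcal B_j}$. Let $\Sigma_j$ be the sum of $U_j(z)$ over the residues $z\bmod n_j$ in $\mathcal B_j$.

**Lemma 4.** For $j\le k-3$ we have $\Delta_j\gg D_j$ and $I_j\ge I_j^\flat\gg D_j\ell_j$. For all but a proportion $o(1)$ of the units $r$ modulo $n_j$, we also have $\Sigma_j\gg D_j^2\ell_j$.

*Proof.* The case $j=0$ is immediate. Let $j\ge1$ and $d=n_{j-1}$. Take $y=p_jb+u$ with $p_j^{1/6}\le u\le p_j^{1/3}$. By (2) and (3),
$$F_j(y)\gg F_{j-1}(y)\,W_{j-1}(b)\,p_j/u.$$
Integrate over $u$, using the period $d$ of $F_{j-1}1_{\mathcal B_{j-1}}$, and sum over $b$. This gives $I_j^\flat\gg\Delta_{j-1}I^\flat_{j-1}\ell_j$. With (5), the first two claims follow by induction.

Next let $z\equiv z_0\pmod d$ and $z\equiv a\pmod{p_j}$, with $p_j^{1/6}\le a\le p_j^{1/3}$. Put $\omega=\overline{rd}/p_j$. Again by (2) and (3),
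$$U_j(z)\gg U_{j-1}(z_0)\,\frac{W_{j-1}(\bar p_j(z_0-a))}{a}\,\Big|\Phi_d\Big(e\Big(a\omega+\frac{z_0\overline{rp_j}}d\Big)\Big)\Big|.$$
Outside a proportion $O(p_j^{-1/20})$ of $r$, we have $\|h\omega\|\ge p_j^{-1/10}$ for all $1\le h\le p_j^{1/20}$. Let $a$ run through a class modulo $d$ within a dyadic interval of its range. By the Erdős–Turán inequality, the points $a\omega$ have discrepancy at most $p_j^{-1/20+o(1)}$.

By Koksma's inequality, the last factor above then has mean $(1+o(1))I_{j-1}$. Summing over classes, dyadic intervals and $z_0$ gives $\Sigma_j\gg\Sigma_{j-1}\Delta_{j-1}I_{j-1}\ell_j$. This completes the induction. ∎

For the rest of this section we omit the subscript $k-3$ from $F,W,U,\Delta,I,I^\flat,\Sigma,\mathcal B$. Put $R=M\mathcal L=p^{o(1)}$.

Fix $q$ and $r$ modulo $M$. Discarding a proportion $o(1)$ of the classes $r$, we may assume the conclusion of Lemma 4, and also
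$$u\not\equiv prv\pmod{p_i}\qquad\text{for }i\le k-3,\quad0<|u|,|v|\le p_i^{1/3}.\tag{17}$$

### Large Fourier coefficients

Define
$$V(\xi)=\frac1n\,\Phi_n\big(e((\xi+\tfrac12)/n)\big).$$
With $y=\xi+\frac12$, formula (2) gives
$$|V(\xi)|=\frac1n\,\frac{F(y)\,F(y/pr)\,F(y/qr)\,F(y/pq)}{F(y/p)\,F(y/q)\,F(y/r)\,F(y/pqr)}.\tag{18}$$

Let $\gamma=1/200$. We consider pairs $(a,h)$ with
$$p^\gamma\le a\le p^{2\gamma},\qquad p^{3\gamma}\le h\le p^{4\gamma},\qquad\gcd(a,hM)=1.$$
Let $\xi$ be congruent to $z,a,h,0$ modulo $M,p,q,r$ respectively. By the Chinese remainder theorem, the numbers $y/pr,\ y/qr,\ y/pq,\ y/pqr$ are congruent modulo $M$, with error $O(1/p)$, to
$$\begin{aligned}
y_1&=Mat_1+z\,\overline{pr},& y_2&=Mht_2+z\,\overline{qr},\\
y_3&=M(a-h)t_3+(z-h)\,\overline{pq},& y_4&=M(at_4+ht_5)+z\,\overline{pqr}.
\end{aligned}$$
Here the bars are inverses modulo $M$, and
$$(t_1,\dots,t_5)=\Big(\frac{\overline{rM}}p,\ \frac{\overline{rM}}q,\ \frac{\overline{qM}}p,\ \frac{\overline{qrM}}p,\ \frac{\overline{prM}}q\Big).\tag{19}$$

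We first let $\mathbf t=(t_1,\dots,t_5)$ be uniform on $(\mathbb R/\mathbb Z)^5$. Put
$$w_{a,h}=\frac1{ah}\sum_{\substack{z\bmod M\\ z\in\mathcal B}}U(z)\,W(\bar p(z-a))\,W(\bar q(z-h))\,1_{\mathcal B}(y_1)\,F(y_1)F(y_2)F(y_3).$$
At most one term is nonzero. Indeed, suppose $z$ and $z'$ both contribute. Modulo each $p_i\mid M$, both $z-z'$ and $(z-z')\overline{pr}$ have representatives of size at most $p_i^{1/3}$. By (17), $z\equiv z'$.

**The mean.** We have $\mathbb Ew_{a,h}=\kappa(a,h)/(ah)$, where
$$\kappa(a,h)=I^\flat I^2\sum_{z\in\mathcal B}U(z)\,W(\bar p(z-a))\,W(\bar q(z-h))$$
has period $M$ in both variables. By (6), the mean of $\kappa\,1_{(a,M)=1}$ over a period is asymptotic to $\kappa_0=I^\flat I^2\Delta^2\Sigma$.

By Möbius inversion, coprime pairs have density $\asymp1$ in each pair of classes modulo $M$ with $(a,M)=1$, within each dyadic rectangle of our range. So each such rectangle contributes $\asymp\kappa_0$ to $\sum\mathbb Ew_{a,h}$. Lemma 4 now gives
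$$\Lambda^*:=\frac\Delta2\sum_{a,h}\mathbb Ew_{a,h}\asymp\Delta\kappa_0(\log p)^2\gg D_{k-3}^8\,\ell_{k-3}^4\,(\log p)^2=\Lambda(n).\tag{20}$$
Also $\Lambda^*\le R^{O(1)}$.

**Covariances.** Let $g,g'$ be functions on the circle with variation at most $R^{O(1)}$. Parseval's identity gives
$$|\operatorname{Cov}(g(at),g'(a't))|\le R^{O(1)}\frac{\gcd(a,a')^2}{aa'}.$$
Apply this in each of the independent variables $t_1,t_2,t_3$. Use $h-a\asymp h$ and $\sum_{a,a'\ge Y}\gcd(a,a')^2/(aa')^2\ll1/Y$. This gives
$$\sum_{(a,h),(a',h')}|\operatorname{Cov}(w_{a,h},w_{a',h'})|\le p^{-\gamma+o(1)}.\tag{21}$$

**Resonances.** Let $T$ range over the numbers $2^{-i}\Lambda^*$ with $1\le i\le\frac\delta{10}\log\mathcal L$. Call $(a,h,T)$ a *resonance* if $w_{a,h}>0$ and, for the contributing $z$ and some unit $b$ modulo $M$,
$$y_4\in b+\frac{W(b)\,w_{a,h}}{T}\,\big[\tfrac12,1\big)\pmod M.\tag{22}$$
These intervals are disjoint, also as $T$ varies. Given $t_1,t_2,t_3$, a resonance therefore has probability $\Delta w_{a,h}/(2T)$.

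Distinct pairs $(a,h)$ are primitive with positive entries, so they are not parallel. Hence the variables $at_4+ht_5$ are pairwise independent. For distinct pairs, the probability that both $(a,h,T)$ and $(a',h',T')$ are resonances is thus
$$\frac{\Delta^2}{4TT'}\,\mathbb E\big(w_{a,h}w_{a',h'}\big).\tag{23}$$

Put $\eta=\mathcal L^{-\delta/2}\log p$. Regularity gives $\eta\ge\mathcal L^{\delta/2}$ and $\log R=o(\eta)$.

**Lemma 5.** With probability $1-o(1)$, the list $(a_i,h_i,T_i)_{i\le s}$ of all resonances satisfies:

1. $\sum_iT_i\gg\delta\Lambda^*\log\mathcal L$;
2. $s\le\mathcal L^{\delta/8}$;
3. $w_{a_i,h_i}\ge R^{-O(1)}/(a_ih_i)$ for every $i$;
4. in each of the lists $(\log a_i)$, $(\log h_i)$, $(\log a_ih_i)$, any two entries differ by at least $\eta$.

*Proof.* The expected number of resonances with a given $T$ is $\Lambda^*/T$. Hence $\mathbb E\sum T_i\asymp\delta\Lambda^*\log\mathcal L$. By (21) and (23), the variance is at most $\sum_TT\Lambda^*+o(1)\ll(\Lambda^*)^2$. Chebyshev's inequality gives property 1.

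Since $\mathbb Es\ll\mathcal L^{\delta/10}$, Markov's inequality gives property 2.

The expected number of resonances with $w_{a,h}<R^{-C}/(ah)$ is at most $\sum_{a,h,T}\Delta R^{-C}/(Tah)$. This is $o(1)$ for large $C$, which gives property 3.

For fixed $(a,h)$, the pairs $(a',h')$ that violate the separation lie in $O(\eta\log p)$ dyadic rectangles. They carry a proportion $O(\mathcal L^{-\delta/2})$ of the sum in (20). By (21) and (23), the expected number of violations of property 4 is $O(\mathcal L^{\delta/5-\delta/2})+o(1)=o(1)$. ∎

### Return to primes

Call $\mathbf t$ *good* if it satisfies the conclusions of Lemma 5. Partition the torus into cubes of side $1/\lceil p^{1/10}\rceil$. The cubes containing no good point have total volume $o(1)$.

As $q,r$ vary modulo $p$, the triple $(t_1,t_3,t_4)$ in (19) runs through $(u,v,Muv)/p$ with $u,v$ units. Every nontrivial exponential sum over these $(p-1)^2$ points is $O(p)$, as one sees by summing over $u$ first. Their discrepancy is therefore at most $p^{-1+o(1)}$.

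For each $q$, as $r$ varies modulo $q$, the pair $(t_2,t_5)=(pt_5,t_5)$ has discrepancy $O(1/p+p/q)=O(1/p)$.

So each projection of a cube, to these three or these two coordinates, has probability at most twice its volume. Hence the proportion of $r\bmod N$ for which (19) lies in a cube without a good point is bounded by a function of $q\bmod m$ with mean $o(1)$. By Lemma 1, for all regular $n$ outside a proportion $o(1)$, the point (19) shares a cube with a good point.

Fix such an $n$. Take the resonances of that good point, and let $\xi_i$ be the corresponding residues modulo $n$.

Passing from the good point to the actual arguments in (18) moves $y_1,\dots,y_4$ by at most $p^{-16\gamma+o(1)}$. By property 3, the values $F(y_1),F(y_2),F(y_3)$ are at least $R^{-O(1)}$, and $\|y_4\|\ge p^{-6\gamma-o(1)}$. So these four quantities change only by factors $1+o(1)$.

Apply (3) to the four denominators in (18), and use (22). We obtain
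$$|V(\xi_i)|\gg T_i,\qquad\frac{R^{-O(1)}}{a_ih_i}\le\Big\|\frac{\xi_i}{pqr}\Big\|\le\frac{R^{O(1)}}{a_ih_i}.\tag{24}$$

Now let $\xi=\sum\epsilon_i\xi_i$, where $\epsilon_i\in\{0,\pm1\}$ and at least two $\epsilon_i$ are nonzero. Maxima and minima below are over these indices. By property 4 and (24), a single term dominates each of the three relevant sums, so
$$p\,\|\xi/p\|\asymp\max a_i,\qquad q\,\|\xi/q\|\asymp\max h_i,\qquad\|\xi/pqr\|\ge\frac{R^{-O(1)}}{\min a_ih_i}.$$
In particular $\xi\not\equiv0\pmod n$. By (4) and (18),
$$|V(\xi)|\le R^{O(1)}\frac{\min a_ih_i}{\max a_i\,\max h_i}\le R^{O(1)}e^{-\eta}.\tag{25}$$

Choose $\phi_i$ with $e(\phi_i)V(\xi_i)=|V(\xi_i)|$, and form the Riesz product
$$\mathcal R_\phi(\nu)=\prod_{i\le s}\Big(1+\cos2\pi\big(\nu\xi_i/n+\phi_i+\phi\big)\Big).$$
It is nonnegative, and it has mean $1$ over $\nu\bmod n$. Therefore
$$A(n)\ge\Big|\int_0^1e(-\phi)\,\frac1n\sum_{\nu=0}^{n-1}a_n(\nu)\,e(\nu/2n)\,\mathcal R_\phi(\nu)\,d\phi\Big|.$$
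Expand the product. The integral keeps exactly the terms with $\sum\epsilon_i=1$. Those with a single nonzero $\epsilon_i$ contribute $\frac12\sum|V(\xi_i)|$. By (25), the others contribute at most $3^sR^{O(1)}e^{-\eta}=o(1)$.

By (24), Lemma 5 and (20),
$$A(n)\gg\delta\,\Lambda(n)\log\mathcal L\tag{26}$$
for all regular $n$ outside a proportion $o(1)$.

## 7. Completion of the proofs

Choose $\delta$ to be a small multiple of $\varepsilon$, and apply (16) with $\varepsilon$ likewise reduced. For $\sqrt x\le n\le x$ we have $\log\log n\sim\log\mathcal L$. Lemma 1(a), (16) and (26) prove the Theorem. ∎

For regular $n$ we have $\mathcal L^{\delta}\le\Lambda(n)\le\mathcal L^{O(1)}$ and $p_1\ge\exp(\mathcal L^\delta)$. This gives part 1 of the Corollary.

For part 2, the Theorem shows that
$$\frac{\log A(n)}{\log\log n}-\sum_{j=1}^{k-2}2^{k-1-j}\,\frac{\log\log p_j}{\log\log x}\longrightarrow0$$
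in probability. For $N=x^{o(1)}$, the number of choices of $r$ is asymptotic to $x/(N\log x)$. By Mertens' theorem, the numbers $\log\log p_j/\log\log x$ for $j\le k-1$ therefore converge jointly to the order statistics of $k-1$ independent uniform variables. ∎

## References

1. P. T. Bateman, C. Pomerance and R. C. Vaughan, *On the size of the coefficients of the cyclotomic polynomial*, Colloq. Math. Soc. János Bolyai 34 (1984), 171–202.
2. J. Beck, *Probabilistic Diophantine approximation, I. Kronecker sequences*, Ann. of Math. 140 (1994), 451–502.
3. B. Bzdęga, *Bounds on ternary cyclotomic coefficients*, Acta Arith. 144 (2010), 5–16.
4. B. Bzdęga, *On a generalization of the Beiter conjecture*, Acta Arith. 173 (2016), 133–140.
5. Y. Gallot and P. Moree, *Ternary cyclotomic polynomials having a large coefficient*, J. Reine Angew. Math. 632 (2009), 105–125.
6. B. Juran, P. Moree, A. Riekert, D. Schmitz and J. Völlmecke, *A proof of the corrected Sister Beiter cyclotomic coefficient conjecture inspired by Zhao and Zhang*, arXiv:2304.09250.
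7. N. Kaplan, *Flat cyclotomic polynomials of order three*, J. Number Theory 127 (2007), 118–126.
8. H. Kesten, *The discrepancy of random sequences $\{kx\}$*, Acta Arith. 10 (1964), 183–213.
9. L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974.
10. F. Luca, P. Moree, R. Osburn, S. Saad Eddin and A. Sedunova, *Constrained ternary integers*, arXiv:1710.08403.
11. H. Maier, *The coefficients of cyclotomic polynomials*, in Analytic Number Theory, Progr. Math. 85, Birkhäuser, 1990.
12. H. Maier, *The size of the coefficients of cyclotomic polynomials*, in Analytic Number Theory, Vol. 2, Progr. Math. 139, Birkhäuser, 1996.
13. C. Sanna, *A survey on coefficients of cyclotomic polynomials*, Expo. Math. 40 (2022), 469–494.
14. M. M. Skriganov, *Ergodic theory on $SL(n)$, Diophantine approximations and anomalies in the lattice point problem*, Invent. Math. 132 (1998), 1–72.
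15. J. Zhao and X. Zhang, *On the coefficients of the cyclotomic polynomials of order three*, arXiv preprint, 2009; published as *Coefficients of ternary cyclotomic polynomials*, J. Number Theory 130 (2010).
16. J. Zhao and X. Zhang, *A proof of the Corrected Beiter conjecture*, arXiv:0910.2770.
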